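\documentclass[aps,prd,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\begin{document}

\title{Axisymmetric Painlev\'e-Gullstrand slicings of Kerr-Newman black holes\\ are never conformally flat}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generalized Painlev\'e-Gullstrand metrics of Lin and Soo contain a free function, and it was left open whether this function can be tuned to make the slices conformally flat. We show that no regular axisymmetric choice of time achieves this. For every rotation parameter $a\neq0$, mass $M\neq0$, charge $Q$ and cosmological constant $\Lambda>-3/a^2$, no smooth axisymmetric spacelike hypersurface of the Kerr-Newman spacetime is conformally flat in any neighbourhood of a point of the axis. Earlier no-go results rely on expansions at small spin or at spatial infinity; the present one is exact in $a$ and local. The proof follows the curves of constant frame dragging into the complex domain, up to the complexified ring singularity, and it extends to black holes with NUT charge and acceleration. We also give a choice of the free function whose slices are spacelike on the largest possible radial range, with a real time-gauge vierbein that is analytic across the horizons and on the axis.
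\end{abstract}

\maketitle

\section{Overview}

Kerr-Newman spacetimes \cite{Kerr,Newman,Carter} describe rotating charged black holes, and much of their use depends on a good choice of time. For the Schwarzschild solution the Painlev\'e-Gullstrand (PG) time is regular at the horizon and has flat slices. The rotating versions of Doran \cite{Doran} and Nat\'ario \cite{Natario} keep the first property and lose the second. Lin and Soo \cite{LinSoo} enlarged Doran's description to a family, labelled by a function $f(r)$, in which the vierbein is real and regular at the horizons for any charge and for $\Lambda>-3/a^2$. They looked for an $f$ with conformally flat slices, but neither found nor excluded one. Such slices would be the nearest substitute for the PG form \cite{VisserLiberati}, and they would represent a rotating hole exactly within the conformally flat initial data of numerical relativity \cite{BowenYork}.

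Two kinds of obstruction are known for the Kerr metric. The first is perturbative in the spin. Garat and Price \cite{GaratPrice} excluded families of axisymmetric slices which tend to constant Schwarzschild time as $a\to0$. De Felice, Larrouturou, Mukohyama and Oliosi \cite{DeFelice} allowed any spherically symmetric limit and met an obstruction at order $a^5$. As pointed out in Ref.~\cite{GaratPrice}, an expansion in $a$ cannot exclude slices that exist only for an isolated spin, or for a range of spins away from zero. The second kind is asymptotic. Valiente Kroon \cite{VK1,VK2} found obstructions at spatial infinity of stationary vacuum spacetimes, and Duarte and Hilditch \cite{DuarteHilditch} treated boosted and axisymmetric slices of Kerr. These arguments need an asymptotically flat end with a prescribed expansion. They do not apply when $\Lambda\neq0$, to hyperboloidal slices, or to a bounded part of a slice.

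In this work both the expansion in $a$ and the asymptotic conditions are removed. By an axisymmetric slice we mean a smooth spacelike hypersurface to which $\partial_\phi$ is tangent. The main result is the following.

\emph{Let $a\neq0$, $M\neq0$ and $\Lambda>-3/a^2$, and let $Q$ be arbitrary. If an axisymmetric slice of the Kerr-Newman spacetime contains a point of the rotation axis, then its Cotton-York tensor does not vanish identically on any neighbourhood of that point.}

The point may lie outside, on or inside a horizon, and the hole may be subextremal, extremal or overextremal. Any axisymmetric slice that contains an invariant sphere around the hole meets the axis, so all of these are covered. In particular the question of Ref.~\cite{LinSoo} has a negative answer for every $f$. The same obstruction is obtained for the Pleba\'nski-Demia\'nski black holes, at axis points in their stationary regions.

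The Cotton-York tensor is never computed. Conformal flatness at the axis forces the time coordinate on the slice to be a function of the frame-dragging angular velocity, unless that velocity is constant. The remaining condition is algebraic along each curve of constant angular velocity. It can therefore be tested at the complex points where the curve meets $r^2+a^2\cos^2\theta=0$, and different points give incompatible answers.

\section{Generalized Painlev\'e-Gullstrand slicings of Kerr-Newman spacetimes}

We use $G=c=1$ and signature $(-+++)$. In terms of the Boyer-Lindquist coordinates $(t,r,\theta,\phi)$ of Ref.~\cite{LinSoo}, put
\begin{align}
&\lambda=\Lambda/3,\quad \Xi=1+\lambda a^2,\quad \tau=t/\Xi,\quad \psi=\phi/(a\Xi),\nonumber\\
&p=a\cos\theta,\quad u=r^2+a^2,\quad z=a^2-p^2,\nonumber\\
&\rho^2=u-z=r^2+p^2,\quad m=2Mr-Q^2,\nonumber\\
&\Delta=u(\Xi-\lambda u)-m,\quad P=z\,\Xi_\theta,\quad \Xi_\theta=\Xi-\lambda z .
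\label{defs}
\end{align}
Both $\Xi$ and $\Xi_\theta$ are positive because $\Lambda>-3/a^2$. The metric is
\begin{align}
ds^2&=\rho^2G_0+\frac{P(d\tau-u\,d\psi)^2-\Delta(d\tau-z\,d\psi)^2}{\rho^2},\nonumber\\
G_0&=\frac{dr^2}{\Delta}+\frac{dp^2}{P}.
\label{metric}
\end{align}
The generalized PG time of Ref.~\cite{LinSoo} is $\Xi T$, where
\begin{equation}
dT=d\tau+\frac{u\sqrt{f^2-\Delta}}{\Delta f}\,dr,\qquad f>0,\quad f^2>\Delta .
\label{PG}
\end{equation}

We first settle, by an elementary calculation, where its level sets are spacelike. From Eq.~(\ref{metric}),
\begin{equation}
\rho^2g^{\mu\nu}\partial_\mu T\,\partial_\nu T=\frac{z}{\Xi_\theta}-\frac{u^2}{f^2}.
\label{norm}
\end{equation}
The first term increases from $0$ on the axis to $a^2$ on the equator. The slices are thus always spacelike on two polar caps, and they are spacelike at all angles exactly when $f^2<u^2/a^2$. This is compatible with $f^2>\Delta$ if and only if
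\begin{equation}
u^2-a^2\Delta=\Xi\,r^2u+a^2m>0 .
\label{window}
\end{equation}
For $M>0$ this expression increases on $r\geq0$ and has a single zero $r_c\geq0$ there. If $Q=0$, then $r_c=0$ is the radius of the ring singularity. If $Q\neq0$, the equatorial circle $r=r_c$ is a closed null curve, since $g_{\psi\psi}=a^2(u^2-a^2\Delta)/r^2$ on the equator; it bounds the causality violation found by Carter \cite{CarterGlobal}. No time function exists on a region containing this circle.

The whole range $r>r_c$ is reached, for either sign of $\Lambda$, by
\begin{equation}
f^2=\frac{u^4}{a^2(2u^2-a^2\Delta)} .
\end{equation}
Indeed Eq.~(\ref{window}) then gives $0<f^2<u^2/a^2$, and $1-\Delta/f^2=(1-a^2\Delta/u^2)^2>0$. With the ingoing coordinates $d\hat\tau=d\tau+u\,dr/\Delta$ and $d\hat\phi=d\phi+a\Xi\,dr/\Delta$, the time and the lapse are
\begin{equation}
T=\hat\tau-a\arctan\frac ra,\qquad
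\frac{\rho^2}{N^2}=2a^2-\frac{a^4\Delta}{u^2}-\frac{z}{\Xi_\theta}.
\end{equation}
The ingoing form of the metric is analytic, on the axis as well as at the horizons, in the Cartesian coordinates $x^i$ built from $(r,\theta,\hat\phi)$. Let $h_{ij}$ and $N^i$ be the spatial metric and the shift in the coordinates $(T,x^i)$. The positive square root of the matrix $h$ is analytic, so
\begin{equation}
e^0=N\,dT,\qquad e^i=(h^{1/2})_{ij}\,(dx^j+N^jdT)
\end{equation}
is a real analytic vierbein in the time gauge on all of $r>r_c$.

Regularity, reality and the time gauge can therefore be had together. A conformally Euclidean triad cannot be added to this list, as we now prove.

\section{Conformal flatness of axisymmetric slices}

Let $S$ be an axisymmetric slice with induced metric $h$, and let $o\in S$ lie on the axis. We suppose that the Cotton-York tensor vanishes near $o$ and derive a contradiction.

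\emph{Two necessary conditions.} By the Weyl-Schouten theorem there is a conformally Euclidean chart $\mathbf x$ with $\mathbf x(o)=0$. The vector $\eta=\partial_\psi$ is a Killing field of $h$ which vanishes at $o$. The tangent space $T_oS$ is three-dimensional and invariant under the rotations, so it contains the plane of rotation. The derivative of $\eta$ at $o$ is thus a nonzero antisymmetric matrix $B$, and $\eta$ vanishes along the geodesic of $h$ tangent to a unit vector $\mathbf e\in\ker B$. By Liouville's theorem on conformal Killing fields,
\begin{equation}
\eta=B\mathbf x+2(\mathbf b\cdot\mathbf x)\mathbf x-|\mathbf x|^2\mathbf b
\end{equation}
for some constant vector $\mathbf b$. Insert the geodesic $\mathbf x=s\mathbf e+O(s^2)$ into $\mathbf e\cdot\eta=0$. The term of order $s^2$ gives $\mathbf b\cdot\mathbf e=0$, so $\mathbf b=B\mathbf y_0$ for some $\mathbf y_0$. In the inverted chart $\mathbf y=\mathbf x/|\mathbf x|^2$ we then have $\eta=B(\mathbf y-\mathbf y_0)$, a Euclidean rotation with some rate $\nu\neq0$. In cylindrical coordinates about its axis, with the angle scaled so that $\eta=\partial_\chi$,
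\begin{equation}
\frac{h}{h(\eta,\eta)}=d\chi^2+\frac{d\varrho^2+d\zeta^2}{\nu^2\varrho^2}.
\end{equation}
Near $o$ and off the axis it follows that

(i) the one-form $h(\eta,\cdot)/h(\eta,\eta)$ is closed;

(ii) the metric $\gamma$ induced by $h/h(\eta,\eta)$ on the space of orbits has constant Gaussian curvature $\kappa$.

These conditions are the untwisted case of the Kaluza-Klein reduction of the Cotton tensor \cite{GIJP}. The axis serves only to exclude twist.

To apply them, define
\begin{equation}
\Sigma=Pu^2-\Delta z^2,\qquad w=\frac{Pu-\Delta z}{\Sigma}.
\end{equation}
Then $g_{\psi\psi}=\Sigma/\rho^2$, and $aw$ is the frame-dragging angular velocity. Completing the square in Eq.~(\ref{metric}) gives
\begin{equation}
\frac{ds^2}{g_{\psi\psi}}=(d\psi-w\,d\tau)^2+\frac{\rho^4}{\Sigma}\Big(G_0-\frac{\Delta P}{\Sigma}\,d\tau^2\Big),
\label{split}
\end{equation}
and $\gamma$ is the pullback of the last term. We shall use the identities
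\begin{equation}
1-wu=\frac{\Delta z\rho^2}{\Sigma},\qquad 1-wz=\frac{Pu\rho^2}{\Sigma}.
\label{ident}
\end{equation}

The horizons are null and $S$ is spacelike. We may therefore choose a connected open piece of $S$ near $o$, off the axis, on which $\Delta\neq0$. Its orbits form a surface in the space $(\tau,r,p)$, and condition (i) states that $dw\wedge d\tau=0$ on this surface. After shrinking the piece there are two possibilities. Either $dw\neq0$ and the surface is a graph
\begin{equation}
\tau=F(w)
\label{graph}
\end{equation}
over an open set of the $(r,p)$ plane, or $w$ is constant on it. In the second case the surface is the product of an arc of a level curve of $w$ with an interval of $\tau$, because $w$ is a nonconstant rational function.

\emph{A relation at the complex ring.} Consider a graph (\ref{graph}) and put $W=(dF/dw)^2$, so that
\begin{equation}
\gamma=\frac{\rho^4}{\Sigma}\,G,\qquad G=G_0-\frac{\Delta PW}{\Sigma}\,dw^2 .
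\label{gamma}
\end{equation}
In this step $\Delta(r)$ and $P(p)$ can be any polynomials, and $a^2$ can be any constant. We allow $r$ and $p$ to be complex, and call a point with
\begin{equation}
\rho^2=0,\qquad r\,u\,\Delta\,P\,(P-\Delta)\neq0
\end{equation}
a regular ring point. There $z=u$, $\Sigma=u^2(P-\Delta)$ and $w=1/u$.

Fix a value $w_1$ taken by $w$ on the graph, and let $\mathcal C$ be an irreducible complex algebraic curve containing an arc of the real level set $w=w_1$. We claim that condition (ii) implies
\begin{equation}
W(w_1)=\frac{u^6}{4r^2}\Big(\frac1\Delta-\frac1P\Big)^2
\label{ring}
\end{equation}
at every regular ring point of $\mathcal C$.

The Gaussian curvature $K$ at a point depends only on the second-order jet of the metric. We may thus replace $W$ by its quadratic Taylor polynomial at $w_1$ without changing $K$ on the arc. After this replacement $K$ is a rational function of $(r,p)$, regular wherever $\Sigma$, $\Delta$, $P$, $\rho^2$ and $\det G$ are nonzero. It equals $\kappa$ on the arc. Since $\mathcal C$ is irreducible, it equals $\kappa$ at every point of $\mathcal C$ where these quantities are nonzero. Note that no analyticity of $F$ is required.

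At a regular ring point the first identity in Eq.~(\ref{ident}) gives
\begin{equation}
dw=-\frac{P\,du-\Delta\,dz}{u^2(P-\Delta)},\qquad d\rho^2=du-dz .
\end{equation}
In the complex bilinear product defined by $G_0$, the forms $du$ and $dz$ are orthogonal, with $|du|^2=4r^2\Delta$ and $|dz|^2=4p^2P=-4r^2P$. Hence
\begin{align}
&\langle dw,d\rho^2\rangle=0,\qquad |d\rho^2|^2=4r^2(\Delta-P),\nonumber\\
&|dw|^2=\frac{4r^2\Delta P}{u^4(P-\Delta)} .
\label{products}
\end{align}
The forms $dw$ and $d\rho^2$ are orthogonal and not null, so $\mathcal C$ is smooth at the point and crosses $\rho^2=0$ transversally. Moreover
\begin{equation}
\frac{\det G}{\det G_0}=1-\frac{\Delta PW}{\Sigma}|dw|^2
=1-\frac{4r^2\Delta^2P^2\,W}{u^6(P-\Delta)^2}.
\end{equation}
If Eq.~(\ref{ring}) fails, the metric $\bar G=G/\Sigma$ is therefore holomorphic and nondegenerate near the point. Let $\bar K$ and $\bar\nabla^2$ be its curvature and Laplacian. The conformal transformation $\gamma=\rho^4\bar G$ gives
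\begin{equation}
\rho^8K=\rho^4\bar K-\rho^2\,\bar\nabla^2\rho^2+|d\rho^2|^2_{\bar G}.
\end{equation}
The metrics $G$ and $G_0$ differ by a multiple of $dw^2$, and $d\rho^2$ is orthogonal to $dw$ at the ring point. Its norms in $G$ and $G_0$ thus agree there, and along $\mathcal C$
\begin{equation}
\rho^8K\;\longrightarrow\;-4r^2u^2(P-\Delta)^2\neq0 .
\end{equation}
This contradicts $K=\kappa$, and Eq.~(\ref{ring}) is proved.

\emph{Exclusion of graphs.} We return to the functions (\ref{defs}). By Eq.~(\ref{ident}) the level curve $w=w_1$ obeys $Pu(1-w_1u)=\Delta z(1-w_1z)$. Dividing by $z$ leaves an equation linear in $z$,
\begin{equation}
(\delta u-w_1m)\,z=\delta u^2-m,\qquad \delta=\Xi w_1-\lambda .
\label{level}
\end{equation}
When $w_1u=1$ we have $\delta u^2=u(\Xi-\lambda u)$, and so
\begin{equation}
\delta u^2-m=\Delta,\qquad \delta u-w_1m=\Delta/u .
\label{atring}
\end{equation}

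Suppose that $\delta\neq0$. If $\delta u-w_1m$ vanished on the real arc, so would $\delta u^2-m$. This would give $\delta u(1-w_1u)=0$ and then $\Delta=0$, which has been excluded. Thus $\mathcal C$ is an irreducible component of
\begin{equation}
p^2=a^2-Z(r),\qquad Z=\frac{\delta u^2-m}{\delta u-w_1m}.
\label{curve}
\end{equation}
Each component of this curve has a point above every $r$ at which $Z$ is finite.

For $w_1\neq0$ define the real or imaginary number $r_0$ by $r_0^2=1/w_1-a^2$. For all but finitely many $w_1$, none of $\delta$, $r_0$, $\Delta(\pm r_0)$ and $m(\pm r_0)$ is zero. Equation~(\ref{atring}) then gives $Z(\pm r_0)=u$, so $\mathcal C$ has a ring point above each of $r_0$ and $-r_0$. At both points $P$ has the value
\begin{equation}
P_0=\delta u^2=(r_0^2+a^2)(1-\lambda r_0^2),
\end{equation}
and $P-\Delta=m\neq0$. Both are therefore regular, and Eq.~(\ref{ring}) determines the same number $W(w_1)$ twice:
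\begin{equation}
\Big(\frac1{\Delta(r_0)}-\frac1{P_0}\Big)^2=\Big(\frac1{\Delta(-r_0)}-\frac1{P_0}\Big)^2 .
\end{equation}
The values $\Delta(\pm r_0)=P_0+Q^2\mp2Mr_0$ are distinct. It follows that $1/\Delta(r_0)+1/\Delta(-r_0)=2/P_0$, that is,
\begin{equation}
4M^2r_0^2=Q^2\,(P_0+Q^2).
\label{final}
\end{equation}
Since $w_1$ ranges over an interval, this holds for infinitely many $r_0$ and is an identity of polynomials. Its constant term gives $Q^2(a^2+Q^2)=0$. Hence $Q=0$ and then $M=0$, a contradiction.

\emph{Exclusion of constant $w$.} Now let $w=w_1$ on the surface. Here $w_1$ need not be generic. By Eqs.~(\ref{split}) and (\ref{ident}),
\begin{align}
\gamma&=d\ell^2+V\,d\tau^2,\qquad d\ell^2=\frac{\rho^4}{\Sigma}G_0,\nonumber\\
V&=-\frac{\Delta P\rho^4}{\Sigma^2}=-\Big(\frac1u-w_1\Big)\Big(\frac1z-w_1\Big),
\end{align}
with $G_0$ restricted to the arc. Since $S$ is spacelike, $\Delta<0$ on the arc. Condition (ii) reads $d^2\sqrt V/d\ell^2=-\kappa\sqrt V$, and it integrates to
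\begin{equation}
\Phi:=\frac{dV^2}{4V\,d\ell^2}=-\frac{\Delta P}{4\Sigma G_0}\Big(\frac{dV}{V}\Big)^2=C-\kappa V
\label{first}
\end{equation}
with $C$ constant. This is an identity between rational functions on the irreducible curve $\mathcal C$ containing the arc. It holds on the compact Riemann surface of $\mathcal C$, and it forbids a pole of $\Phi$ at any point where $V$ is finite. We find such a pole in each of three cases. In the first two we use the fact that $(dV/V)^2$ has a double pole at a zero of $V$, so that $\Phi$ has a pole there if the quadratic differential $\Sigma G_0/(\Delta P)$ is holomorphic.

Let $\delta\neq0$ and $w_1\neq0$, so that $\mathcal C$ is a component of (\ref{curve}). Because $\Delta(r_0)-\Delta(-r_0)=-4Mr_0$ and $\Delta(0)=a^2+Q^2>0$, the sign of $r_0$ can be chosen so that $\Delta(r_0)\neq0$. Above $r_0$ lies a point with $z=u=1/w_1$ and $P=\delta u^2\neq0$. There $V=0$. The functions $r$ and $p$ are holomorphic in a local parameter and $\Delta P\neq0$, so $\Sigma G_0/(\Delta P)$ is holomorphic.

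Let $\delta\neq0$ and $w_1=0$, so that $\lambda=-\delta\neq0$. Then $Z=u-m/(\delta u)$, and $p=\pm ir\,[1+O(r^{-3})]$ as $r\to\infty$. At such a point at infinity $s=1/r$ is a local parameter and $V=-1/(uz)$ vanishes. Both $\Delta$ and $P$ are asymptotic to $-\lambda r^4$, while $\Sigma=O(r^8)$ and $G_0=O(1)\,ds^2$. Again $\Sigma G_0/(\Delta P)$ is holomorphic.

Finally let $\delta=0$. Equation~(\ref{level}) becomes $m(1-w_1z)=0$, and $1-w_1z=\Xi_\theta/\Xi$ is positive on the arc. So $\mathcal C$ is the line $r=Q^2/2M$, and $r\neq0$ on it because $\Delta<0<\Delta(0)$. On this line $\Sigma=\Xi uz\rho^2$, and therefore
\begin{equation}
d\ell^2=\frac{\rho^2\,dp^2}{\Xi\,uzP}.
\end{equation}
At $p=ir$ we have $z=u$, $P=\Delta\neq0$ and $1/u-w_1=\Delta/(\Xi u^2)\neq0$. Thus $V$ and $dV/dp$ are finite and nonzero, while $d\ell^2$ vanishes. Once more $\Phi$ has a pole.

Both possibilities are excluded, which proves the main result.

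For the slicings (\ref{PG}) the conclusion also holds away from the axis. At fixed $r$, their induced metric and all its derivatives are analytic in $\theta$. By Eq.~(\ref{norm}), every point at which the slice is spacelike is joined to the axis by a spacelike arc of constant $r$. If the Cotton-York tensor vanished on an open set, it would thus vanish on a neighbourhood of an axis point. Hence \emph{for every smooth $f$, the Cotton-York tensor is nonzero on a dense open subset of the spacelike part of each generalized PG slice.}

\section{NUT charge and acceleration}

The twisting Pleba\'nski-Demia\'nski metrics \cite{PD} can be written as $(1-\alpha pr)^{-2}$ times the metric (\ref{metric}), with
\begin{align}
\Delta&=k+Q^2-2Mr+\epsilon r^2-2\alpha nr^3-(\alpha^2k+\lambda)r^4,\nonumber\\
P&=k+2np-\epsilon p^2+2\alpha Mp^3-[\alpha^2(k+Q^2)+\lambda]p^4 ,\nonumber\\
u&=r^2+p_0^2,\qquad z=p_0^2-p^2 .
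\end{align}
These are Eqs.~(5) and (6) of Ref.~\cite{GP}, with the twist parameter scaled to one, the signature reversed and the Killing coordinates changed linearly. The parameters $\alpha$ and $n$ introduce acceleration and NUT charge, and $Q^2$ is the sum of the squared electric and magnetic charges. We take $p_0$ to be a simple real root of $P$. Then $p=p_0$ is an axis of $\partial_\psi$, and we give $\psi$ the period that makes this axis regular.

Let $M\neq0$, and suppose that an axisymmetric slice is conformally flat near an axis point with $\Delta>0$. The vector $\partial_\tau$ is timelike there, so the slice is a graph over the $(r,p)$ plane. The conformal factor cancels in Eq.~(\ref{split}). Conditions (i) and (ii) therefore lead to Eq.~(\ref{graph}) on some open set, and to the ring relation (\ref{ring}).

If $\alpha=n=0$, the functions $\Delta$ and $P$ have the form (\ref{defs}) with $a^2$ and $\Xi$ replaced by $p_0^2$ and $\epsilon+2\lambda p_0^2$. The derivation of Eq.~(\ref{final}) is unchanged, now with $P_0=k+\epsilon r_0^2-\lambda r_0^4$. That identity requires $Q\neq0$, $k=-Q^2$, $\lambda=0$ and $\epsilon>0$. But then $P$ has no real root.

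In all other cases neither $\Delta$ nor $P$ is an even polynomial. We use the Bertini-Krull theorem in the following form \cite{Bodin}. Let $v=v_1/v_2$ be a nonconstant rational function on $\mathbb C^2$, with $v_1$ and $v_2$ coprime polynomials. Then $v_1-\mu v_2$ is irreducible for all but finitely many $\mu\in\mathbb C$, unless $v=\Theta\circ\tilde v$ with $\tilde v$ rational on $\mathbb C^2$ and $\Theta$ a rational function of one variable of degree at least two. We apply this to
\begin{equation}
v=\frac1w=u+\frac{\Delta\,\rho^2}{u\,(P/z-\Delta/u)} .
\label{v}
\end{equation}

The polynomials $P(\pm ir)-\Delta(r)$ have linear coefficients $2(M\pm in)\neq0$, so they do not vanish identically. On the line $p=ir$ we thus have $v=r^2+p_0^2$. If $v=\Theta\circ\tilde v$, it follows that $\Theta$ has degree two and that $\tilde v$ is a M\"obius function on this line. Then $\Theta$ has a single, double pole, and every polar curve of $v$ has even multiplicity.

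On the other hand, $P/z$ and $\Delta/u$ are nonconstant, because $P$ and $\Delta$ are not even. For generic $r$ we can solve $P/z=\Delta/u$ for $p$, and at the resulting point $u$, $\Delta$, $\rho^2$ and $d(\Delta/u)/dr$ are all nonzero. Equation~(\ref{v}) shows that $v$ has a simple pole along a curve through this point. So $v$ is not composite, and the generic level curve of $w$ is irreducible.

For generic $w_1$ this curve passes through all four points $(\pm r_0,\pm ir_0)$, where $r_0^2=1/w_1-p_0^2$, and they are regular ring points. By Eq.~(\ref{ring}), $(1/\Delta-1/P)^2$ takes one value at the four points. The numbers $1/\Delta(r_0)$ and $1/\Delta(-r_0)$ are distinct, so each of $1/P(ir_0)$ and $1/P(-ir_0)$ must equal their mean. Then $P(ir_0)=P(-ir_0)$ for infinitely many $r_0$, although $P$ is not even.

We conclude that \emph{in a twisting Pleba\'nski-Demia\'nski spacetime with $M\neq0$, no axisymmetric slice is conformally flat near an axis point at which $\Delta>0$.}

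\section{Discussion and further remarks}

Spherically symmetric slices are always conformally flat. For Kerr-Newman spacetimes with $M\neq0$ the result is thus a dichotomy: an axisymmetric slice that is conformally flat near a point of the axis exists if and only if $a=0$. The requirement that the slice be spacelike cannot be dropped. The disc $r=0$ of the Kerr metric is flat, axisymmetric and timelike, and it is the hypersurface that would escape the argument in the case $\delta=0$ above.

Equation~(\ref{graph}) also accounts for a feature of the perturbative calculations. For the Kerr metric $1/w=u\rho^2/(2Mr)+z$. If $F(w)$ tends to $f_0(r)$ as $a\to0$, its angular dependence at order $a^2$ is
\begin{equation}
\frac{a^2\cos^2\theta}{3r}\Big(1-\frac{2M}{r}\Big)\frac{df_0}{dr}.
\end{equation}
This is the term obtained from the Cotton-York tensor in Eq.~(20) of Ref.~\cite{DeFelice}.

The proof uses axisymmetry and smoothness at one point of the axis, and we have not removed either assumption. An axisymmetric piece of hypersurface that avoids the axis may have twist, and such pieces are excluded here only for the slicings (\ref{PG}). The expansions of Refs.~\cite{GaratPrice,DeFelice} also deal with some slices that are singular on the axis, and the asymptotic result of Ref.~\cite{VK2} needs no symmetry. In these respects they complement the present work. The massless charged solutions have not been treated. Whether a rotating black hole contains a conformally flat piece of spacelike hypersurface with no symmetry at all is not decided by our argument.

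\end{document}
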